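\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand\labelenumi{\textnormal{(\alph{enumi})}}
\newcommand\cs{\ensuremath{C^{*}}}
\newcommand\B{\mathscr{B}}
\newcommand\CC{\mathscr{C}}
\newcommand\E{\mathscr{E}}
\newcommand\go{G^{(0)}}
\newcommand\ho{H^{(0)}}
\newcommand\lo{L^{(0)}}
\newcommand\op{\mathrm{op}}
\newcommand\ess{\mathrm{ess}}
\newcommand\linke{L(\E)}
\newcommand\Pg{\mathfrak{p}_{G}}
\newcommand\Ph{\mathfrak{p}_{H}}
\newcommand\X{\mathsf{X}}
\newcommand\Y{\mathsf{Y}}
\newcommand\uto{\rightrightarrows}
\newcommand\bx{\mathbin{\square}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\lip[2]{{}_{\B}\langle #1,#2\rangle}
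\newcommand\rip[2]{\langle #1,#2\rangle_{\CC}}
\DeclareMathOperator{\supp}{supp}
\newcommand\clsp{\overline{\operatorname{span}}}

\begin{document}

\title[An equivalence theorem for all completions]{An Equivalence Theorem
for All \cs-Completions of Fell Bundle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an equivalence theorem for Fell bundles over locally compact
groupoids in which the groupoids need not be Hausdorff or second countable,
the bundles need not be saturated or separable, and the \cs-norm is
arbitrary. A weak equivalence of Fell bundles induces an order isomorphism
between the sets of all \cs-seminorms on the two convolution algebras.
Corresponding completions are Morita equivalent, and the full, reduced and
essential completions correspond to their counterparts. The fullness
condition defining a weak equivalence is also necessary. The main step is to
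show that every $*$-representation of the convolution algebra on an
inner-product space is bounded by the $I$-norm, with no continuity
assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to remove the restrictions on the groupoids, on the bundles and
on the norm from the equivalence theorem of Sims and Williams \cite{SW}.

That theorem concerns saturated separable Fell bundles $\B$ and $\CC$ over
second-countable locally compact Hausdorff groupoids $G$ and $H$ with Haar
systems. An equivalence $\E$ between them, in the sense of Muhly and
Williams \cite{MW}, gives rise to a linking bundle $\linke$. The conclusion
is that $\cs(G;\B)$ and $\cs(H;\CC)$ are complementary full corners of the
full algebra of $\linke$, and that the same holds for reduced algebras.

The hypotheses exclude familiar examples. Holonomy groupoids and groupoids
of germs are often not Hausdorff, partial actions give unsaturated bundles,
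and actions on Furstenberg boundaries are rarely second countable. Moreover,
for non-Hausdorff groupoids the most useful completion is often a third one,
the essential algebra \cite{KM}. The main obstacle to a general theorem is
the appeal to disintegration of representations. That technique also
requires representations to be continuous in the inductive-limit topology,
so it says nothing about \cs-norms which are not known to be continuous.

We work with arbitrary Fell bundles over locally compact, locally Hausdorff
groupoids with Hausdorff unit spaces and Haar systems. In place of
disintegration we prove Theorem~\ref{thm-bounded}: \emph{every}
$*$-representation of $\Gamma_c(G;\B)$ on an inner-product space is bounded
by the $I$-norm. Thus $\cs(G;\B)$ is the enveloping \cs-algebra of the
abstract $*$-algebra $\Gamma_c(G;\B)$.

Our main result is Theorem~\ref{thm-main}. It begins with a bundle $\E$ of
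Hilbert bimodules, not assumed to be full, over an equivalence of groupoids.
The full, reduced and essential algebras of $\B$ and $\CC$ are always
corners of those of $\linke$. In the full and reduced cases these corners
are full precisely when the inner products of all the fibres of $\E$
together span the unit fibres. In that event every \cs-seminorm on either
convolution algebra extends uniquely to that of $\linke$, and all the
\cs-completions for $\B$ are paired off with Morita equivalent completions
for $\CC$. To make sense of the essential case we extend the definition of
the essential algebra beyond \'etale groupoids. The last section has
applications to crossed products and to transversals.

Several cases were known. After \cite{MRW}, Renault \cite{Ren} and Muhly and
Williams \cite{MW2} proved the equivalence theorem for full crossed products
by second-countable non-Hausdorff groupoids. Tu \cite{Tu} treated reduced
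algebras of non-Hausdorff groupoids, and Austin and Georgescu \cite{AG}
full algebras of $\sigma$-compact groupoids. Moutuou and Tu \cite{MT} proved
the reduced theorem for continuous bundles independently of \cite{SW}. For
unsaturated bundles over \emph{groups} the equivalence theorem, including a
version for certain exotic completions, is due to Abadie and Ferraro
\cite{AF}, and our fullness condition is the groupoid form of theirs.

The closest predecessor of Theorem~\ref{thm-bounded} is the work of Buss,
Holkar and Meyer \cite{BHM1,BHM2}. They obtain the $I$-norm bound without
saturation or countability, but for Hausdorff groupoids and continuous
representations. For \'etale groupoids, automatic continuity is elementary
because one can work on bisections, and the $I$-norm bound for arbitrary
twisted \'etale groupoids is proved in \cite{BKM}; see also \cite{Nes}.
Huang \cite{Hua} treats twisted actions of discrete groups. We know of no
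earlier automatic continuity theorem for $C_c(G)$ when $G$ is a general
locally compact group.

Three ideas in the proofs are borrowed. The equations $x_n=a_n+x_{n+1}^2$ in
Proposition~\ref{prop-cts} are a classical device for proving continuity of
positive functionals on complete metrizable $*$-algebras (see \cite{Dix});
the point here is that they can be solved with shrinking supports. The
formulas in Lemma~\ref{lem-form} are a version of the unitary used for
disintegration in \cite{BHM1,BHM2}. The intertwiners $\Theta_e$ of
Section~\ref{sec-main} come from \cite{SW}, where they are used to prove an
estimate of \cite{MT}.

\section{Background}

A space is \emph{locally compact} if every point has a compact Hausdorff
neighbourhood. Compact sets need not be closed or Hausdorff. A \emph{chart}
is a Hausdorff open set. By a \emph{groupoid} we mean a locally compact
topological groupoid $G$, with $\go$ locally compact and Hausdorff, together
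with a Haar system $\lambda$. The fibres $G^u=r^{-1}(u)$ and $G_u=s^{-1}(u)$
are closed and Hausdorff. A Haar system is a left-invariant family of Radon
measures $\lambda^u$ with support $G^u$ such that $u\mapsto\lambda^u(h)$ is
continuous for every chart $U$ and $h\in C_c(U)$. We write $\lambda_u$ for
the image of $\lambda^u$ under inversion. The maps $r$ and $s$ are open, and
$\sup_u\lambda^u(K)<\infty$ for compact $K$.

Banach bundles are upper semicontinuous \cite[Appendix~A]{MW}, and over each
chart there is a continuous section through every point (this is automatic
\cite{Laz}). Each fibre carries its norm topology, and uniform limits of
continuous sections are continuous. For a bundle $\B$ over $X$ and a chart
$U$, we extend the continuous compactly supported sections
$f\in\Gamma_c(U;\B)$ by zero, and we compute $\supp f$ in $U$. The span of
all such sections is $\Gamma_c(X;\B)$. Its elements need not be continuous.
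We write $f_n\uto f$ if $f_n\to f$ uniformly and all the $f_n$ vanish off a
single compact set.

We need two standard facts. Let $U$ and $W$ be locally compact Hausdorff
spaces, $P\subseteq U\times W$ a closed set, and $\B$ a bundle over $W$. Let
$F:P\to\B$ be continuous and compactly supported, with $F(x,y)\in B_y$.
\begin{itemize}
\item[(D)] $F$ is the $\uto$-limit of a sequence of finite sums of functions
\[
(h\otimes g)(x,y)=h(x)g(y),\qquad h\in C_c(U),\ g\in\Gamma_c(W;\B).
\]
\item[(I)] If $U$ is a chart of $G$ and $P=\{(x,y):r(x)=\rho(y)\}$ for a
continuous $\rho:W\to\go$, then $y\mapsto\int F(x,y)\,d\lambda^{\rho(y)}(x)$
lies in $\Gamma_c(W;\B)$.
\end{itemize}
For (D), note that $F$ is locally within $\epsilon$ of a single section $g$,
and patch using products of partitions of unity on $U$ and $W$. Then (I)
follows because it holds for each $h\otimes g$.

A \emph{Fell bundle} over $G$ is a Banach bundle $\B$ with a continuous
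associative bilinear product $B_x\times B_y\to B_{xy}$ and a continuous
conjugate-linear involution $B_x\to B_{x^{-1}}$. We require that
$(ab)^*=b^*a^*$, $\|ab\|\le\|a\|\|b\|$ and $\|a^*a\|=\|a\|^2$, and that
$a^*a$ be positive in the \cs-algebra $A_{s(x)}:=B_{s(x)}$ for $a\in B_x$.
We put $S_G=\Gamma_c(G;\B)$, with
\[
(f*g)(y)=\int f(x)g(x^{-1}y)\,d\lambda^{r(y)}(x),\qquad f^*(x)=f(x^{-1})^*.
\]

\begin{lemma}\label{lem-box}
Let $U$ be a chart, $k\in\Gamma_c(U;\B)$ and $g\in S_G$. On
$P_U=\{(x,y)\in U\times G:r(x)=r(y)\}$ define
\[
(k\bx g)(x,y)=k(x)g(x^{-1}y).
\]
Then $k\bx g$ is the $\uto$-limit of a sequence of finite sums of functions
$h\otimes g'$ with $h\in C_c(U)$ and $g'\in S_G$, and $k*g\in S_G$. If
$g\in\Gamma_c(V;\B)$ for a chart $V$, and $(\supp k)(\supp g)$ lies in a
chart $W$, then $k*g\in\Gamma_c(W;\B)$.
\end{lemma}

\begin{proof}
Every point of $G\times G$ has a neighbourhood $U'\times V'$ such that
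$U'V'$ is empty or lies in a chart. So partitions of unity reduce us to the
situation of the last sentence. Then $k\bx g$ is continuous on the open set
where $x^{-1}y\in V$. It vanishes off a compact subset of that set, and this
subset lies in the Hausdorff space $P_U\cap(U\times W)$. Now apply (D) and
(I).
\end{proof}

Compact subsets of $G^u$ and of $G^u\times G^u$ are closed. Hence each
$f\in S_G$ is continuous on every $G^u$ and $G_u$, and
$(w,t)\mapsto f(w^{-1}t)$ is continuous on $G^u\times G^u$. Fubini's theorem
therefore applies as in the Hausdorff case, and $S_G$ is a normed
$*$-algebra under
\[
\|f\|_I=\sup_u\max\Bigl\{\int\|f(x)\|\,d\lambda^u(x),\
\int\|f(x)\|\,d\lambda_u(x)\Bigr\}.
\]
If $f_n\uto f$, then $\|f_n-f\|_I\to0$.

Let $A=\Gamma_0(\go;\B)$. Adjoin a new unit to each $A_u$, and let
$\tilde A$ be the \cs-algebra of functions $u\mapsto\varphi(u)1+a(u)$ with
$\varphi\in C_b(\go)$ and $a\in A$. It acts on each $\Gamma_c(U;\B)$, and on
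$S_G$, by $(c\cdot f)(x)=c(r(x))f(x)$ and $(f\cdot c)(x)=f(x)c(s(x))$. We
have $(c\cdot f)^**g=f^**(c^*\cdot g)$. Put
\[
\ip fg_u=\int f(x)^*g(x)\,d\lambda_u(x)=(f^**g)(u).
\]
If $f,g\in\Gamma_c(U;\B)$ for a single chart $U$, then (I) shows that
$u\mapsto\ip fg_u$ is an element $\ip fg$ of $A$.

A $G$--$H$ \emph{equivalence} is a locally compact space $Z$ with commuting
continuous left $G$- and right $H$-actions such that $r:Z\to\go$ and
$s:Z\to\ho$ are open surjections, and $(x,z)\mapsto(xz,z)$ and
$(z,y)\mapsto(z,zy)$ are homeomorphisms onto $Z*_sZ$ and $Z*_rZ$. For
Hausdorff spaces this is the notion of \cite{MRW}. We write $z'z^{-1}\in G$
and $z^{-1}z'\in H$ for the elements carrying $z$ to $z'$.

\begin{definition}
Let $\B$ and $\CC$ be Fell bundles over $G$ and $H$, with unit fibres $A_u$
and $D_v$. A \emph{Hilbert $\B$--$\CC$ bundle} is a Banach bundle $\E$ over
an equivalence $Z$ with the following structure. There are continuous,
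bilinear, associative and commuting actions $B_x\times E_z\to E_{xz}$ and
$E_z\times C_y\to E_{zy}$. There are continuous sesquilinear maps
$\lip\cdot\cdot:E_{z'}\times E_z\to B_{z'z^{-1}}$ and
$\rip\cdot\cdot:E_z\times E_{z'}\to C_{z^{-1}z'}$. Whenever the expressions
are defined,
\begin{enumerate}
\item $\lip ef^*=\lip fe$ and $\rip ef^*=\rip fe$;
\item $b\,\lip ef=\lip{be}f$ and $\rip ef\,c=\rip e{fc}$;
\item $\lip ef\,g=e\rip fg$; and
\item $\lip ee$ and $\rip ee$ are positive and have norm $\|e\|^2$.
\end{enumerate}
For $u\in\go$ and $v\in\ho$, define ideals of $A_u$ and $D_v$ by
\begin{align*}
J_u&=\clsp\{\lip ee:e\in E_z,\ r(z)=u\},\\
J_v&=\clsp\{\rip ee:e\in E_z,\ s(z)=v\}.
\end{align*}
We call $\E$ a \emph{weak equivalence} if $J_u=A_u$ and $J_v=D_v$ for all
$u$ and $v$.
\end{definition}

The name follows the usage of \cite{ABF} for groups. The equivalences of
\cite{MW,SW} satisfy the stronger requirement that each single fibre $E_z$
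be full on both sides.

\section{Linking bundles}

We check that the constructions of \cite{SW0,SW} survive in this generality.
Fix a Hilbert $\B$--$\CC$ bundle $\E$ over $Z$, and let $\lambda$ and
$\beta$ be the Haar systems of $G$ and $H$. Let $Z^{\op}=\{z^{-1}:z\in Z\}$
be a copy of $Z$. The actions and the two division maps make
$L=G\sqcup Z\sqcup Z^{\op}\sqcup H$ a topological groupoid with
$\lo=\go\sqcup\ho$.

For $z\in Z$ with $r(z)=u$ and $s(z)=v$, let $\kappa^u$ be $\lambda^u$ plus
the image of $\beta^v$ under $y\mapsto zy$. Let $\kappa^v$ be $\beta^v$ plus
the image of $\lambda^u$ under $x\mapsto z^{-1}x$. By invariance, $\kappa^u$
depends only on $u$ and $\kappa^v$ only on $v$.

Let $\E^{\op}=\{e^*:e\in\E\}$ be the conjugate bundle over $Z^{\op}$. On
$\linke=\B\sqcup\E\sqcup\E^{\op}\sqcup\CC$ we extend the given operations by
$e^{**}=e$ and
\[
ef^*=\lip ef,\quad e^*f=\rip ef,\quad e^*b=(b^*e)^*,\quad ce^*=(ec^*)^*.
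\]

\begin{lemma}
The family $\kappa$ is a Haar system on $L$, and $\linke$ is a Fell bundle
over $L$.
\end{lemma}

\begin{proof}
Invariance and full support of $\kappa$ are immediate. For continuity it
suffices, by symmetry, to consider $h\in C_c(V)$ for a chart $V\subseteq Z$.
Fix $z_0\in Z$. After decomposing $h$, we may assume that $N^{-1}\supp h$
lies in a chart of $H$ for some compact Hausdorff neighbourhood $N$ of
$z_0$. By (I), $\kappa^{r(z)}(h)=\int h(zy)\,d\beta^{s(z)}(y)$ is continuous
in $z\in N$. Since $r:Z\to\go$ is open, $u\mapsto\kappa^u(h)$ is continuous
at $r(z_0)$.

The operations on $\linke$ are continuous, and the involution reverses
products. Each instance of associativity is an axiom or the adjoint of one,
except for $(ec)f^*=e(cf^*)$ and its mirror image. Put
$d=\lip{ec}f-\lip e{fc^*}$. If $g\in\E$ has the same range as $f$, then
$dg=ec\rip fg-e\rip{fc^*}g=0$. Hence
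$dd^*=\lip{df}{ec}-\lip{d(fc^*)}e=0$, and $d=0$. The mirror image is proved
in the same way.

Positivity and the \cs-identity hold by definition. Finally, writing
$\|a\|^2-a^*a$ as a square in the unitization gives
$b^*a^*ab\le\|a\|^2b^*b$ for composable $a,b\in\linke$. So
$\|ab\|\le\|a\|\|b\|$.
\end{proof}

With $\Y=\Gamma_c(Z;\E)$, restriction to the four pieces of $L$ gives
\[
S_L=\Gamma_c(L;\linke)=\begin{pmatrix}S_G&\Y\\ \Y^*&S_H\end{pmatrix}.
\]
Let $\Pg$ and $\Ph$ be the multipliers of $S_L$ given by the characteristic
functions of $\go$ and $\ho$. Since
$f^**f=(\Pg f)^**(\Pg f)+(\Ph f)^**(\Ph f)$, they extend to complementary
multiplier projections of every \cs-completion of $S_L$.

\section{The universal norm}

Fix a Fell bundle $\B$ over $G$. A \emph{$*$-representation} of $S_G$ on an
inner-product space $\mathcal H_0$ is an algebra homomorphism $\pi$ into the
linear operators on $\mathcal H_0$ such that
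$(\pi(f)\zeta\mid\eta)=(\zeta\mid\pi(f^*)\eta)$. No boundedness, continuity
or nondegeneracy is assumed.

\begin{thm}\label{thm-bounded}
Every $*$-representation $\pi$ of $\Gamma_c(G;\B)$ on an inner-product space
satisfies $\|\pi(f)\|\le\|f\|_I$ for all $f$.
\end{thm}

The theorem applies equally to positive semidefinite forms, since the null
vectors form an invariant subspace.

\subsection{Automatic continuity}

A \emph{Radon measure} $\nu$ on $G$ is a family of positive functionals on
the spaces $C_c(U)$, for $U$ a chart, which agree on each $C_c(U\cap V)$.
Call an open set \emph{small} if it lies in a compact subset of a chart. On
each small set $\nu$ is given by a unique finite inner regular Borel
measure. By uniqueness these measures agree on overlaps, so they define a
finite Borel measure on every finite union of small sets.

Each $f\in S_G$ is a sum $\sum_{i=1}^nf_i$ with $f_i\in\Gamma_c(U_i;\B)$ and
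$U_i$ small. It is continuous on each atom of the partition generated by the
$U_i$. So $\|f(\cdot)\|$ is Borel, and $\int\|f\|\,d\nu$ makes sense. The
next lemma deals with cancellation among the $f_i$.

\begin{lemma}\label{lem-glue}
Let $\nu$ be a Radon measure and $\omega$ a linear functional on $S_G$.
Suppose that $|\omega(f)|\le\nu(\varphi)$ whenever $U$ is a chart,
$f\in\Gamma_c(U;\B)$, $\varphi\in C_c(U)$ and $\|f(\cdot)\|\le\varphi$. Then
$|\omega(f)|\le\int\|f\|\,d\nu$ for all $f\in S_G$.
\end{lemma}

\begin{proof}
If $f\in\Gamma_c(U;\B)$, then the upper semicontinuous function
$\|f(\cdot)\|$ is the infimum of the downward directed family of such
$\varphi$, and the conclusion follows.

In general write $f=\sum_{i=1}^nf_i$ as above, put $O_i=\bigcup_{j<i}U_j$,
and fix $\epsilon>0$. We arrange that
\begin{equation}\label{eq-overlap}
\int_{U_i\cap O_i}\|f_i\|\,d\nu<\epsilon
\end{equation}
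successively for $i=n,n-1,\dots,2$. At stage $i$, choose a compact
$K\subseteq U_i\cap O_i$ carrying all but less than $\epsilon$ of this
integral. In the Hausdorff space $U_i$ choose nonnegative
$h_j\in C_c(U_i\cap U_j)$, for $j<i$, whose sum is at most $1$ and equals
$1$ on $K$. Replace $f_j$ by $f_j+h_jf_i$ for $j<i$, and $f_i$ by
$(1-\sum_jh_j)f_i$. This achieves \eqref{eq-overlap} without changing $f$ or
$f_{i+1},\dots,f_n$.

The sets $U_i\setminus O_i$ are disjoint. The $i$th lies in $O_j$ for $j>i$,
and on it $f_i=f-\sum_{j>i}f_j$. Therefore
\[
|\omega(f)|\le\sum_i\int\|f_i\|\,d\nu
\le n\epsilon+\sum_i\int_{U_i\setminus O_i}\|f_i\|\,d\nu
\le\int\|f\|\,d\nu+2n\epsilon.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-cts}
Let $\pi$ be a $*$-representation, $\zeta$ a unit vector, and
$\omega(f)=(\pi(f)\zeta\mid\zeta)$. If $f_n\uto f$ in $S_G$, then
$\omega(f_n)\to\omega(f)$.
\end{prop}

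\begin{proof}
Note that $|\omega(f)|^2\le\omega(f^**f)$. We claim that every $x\in G$ lies
in a chart $V$ such that
\begin{equation}\label{eq-local}
\sup\{\omega(f^**f):f\in\Gamma_c(V;\B),\ \|f\|_\infty\le1\}<\infty.
\end{equation}

Suppose this fails at $x$, and let $u=s(x)$. Choose a chart $W=W^{-1}$
containing $u$ and a compact neighbourhood $K\subseteq W$ of $u$ with
$KK\subseteq W$. Choose symmetric open neighbourhoods
$K\supseteq W_1\supseteq W_2\supseteq\cdots$ of $u$ with
$W_{n+1}W_{n+1}\subseteq W_n$. Let $M_n$ consist of the self-adjoint
elements of $\Gamma_c(W;\B)$ which vanish off $W_n$. It is a real Banach
space under $\|f\|'=\|f\|_\infty\sup_w\lambda^w(K)$. We have
$\|f*g\|'\le\|f\|'\|g\|'$ for $f,g\in M_1$, and Lemma~\ref{lem-box} shows
that $f*f\in M_n$ for $f\in M_{n+1}$.

For each $n$ choose a small open $V_n\ni x$ with
$V_n^{-1}V_n\subseteq W_n$. Then $f\mapsto f^**f$ carries the unit ball of
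$\Gamma_c(V_n;\B)$ onto a bounded subset of $M_n$, on which $\omega$ is
unbounded above. Rescaling, we find $a_n\in M_n$ with $\|a_n\|'\le\frac18$
and $\omega(a_n)\ge1$.

Consider the sequences $(x_n)$ with $x_n\in M_n$ and $\|x_n\|'\le\frac14$.
They form a complete metric space under the supremum metric. The map
$(x_n)\mapsto(a_n+x_{n+1}*x_{n+1})$ preserves this space and has Lipschitz
constant at most $\frac12$. Its fixed point satisfies
\[
x_n=a_n+x_{n+1}*x_{n+1}\qquad\text{for all }n.
\]
The real numbers $t_n=\omega(x_n)$ then satisfy $t_n\ge1+t_{n+1}^2$. So
$t_n\ge1$ and $t_{n+1}\le t_n-\frac34$ for all $n$, which is impossible.
This proves \eqref{eq-local}.

For a chart $U$ and $0\le\varphi\in C_c(U)$, put
\[
\nu(\varphi)=\sup\{|\omega(f)|:f\in\Gamma_c(U;\B),\ \|f(\cdot)\|\le\varphi\}.
\]
This is finite by \eqref{eq-local} and a partition of unity. It is
positively homogeneous, and is unchanged if $U$ is shrunk to a neighbourhood
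of $\supp\varphi$. Adjusting phases shows that $\nu$ is superadditive. It is
subadditive because a section $f$ dominated by $\varphi_1+\varphi_2$ is the
sum of the continuous sections $\varphi_if/(\varphi_1+\varphi_2)$, taken to
be zero where the denominator vanishes. So $\nu$ defines a Radon measure,
and Lemma~\ref{lem-glue} gives
$|\omega(f_n-f)|\le\int\|f_n-f\|\,d\nu\to0$.
\end{proof}

\subsection{Sums of squares and the \texorpdfstring{$I$}{I}-norm}

Fix a chart $U$. Let $\mathcal F_U$ be the space of functions on $P_U$
spanned by the $h\otimes g$ and $k\bx g$, where $h\in C_c(U)$,
$k\in\Gamma_c(U;\B)$ and $g\in S_G$. Define a sesquilinear map on
$\mathcal F_U$ by
\[
[F,F'](z)=\int\!\!\int_U F(x,y)^*F'(x,yz)\,
d\lambda^{r(y)}(x)\,d\lambda_{r(z)}(y).
\]
We write $\lambda(h)$ for the function $u\mapsto\lambda^u(h)$.

\begin{lemma}\label{lem-form}
The map $[\cdot,\cdot]$ takes values in $S_G$, and
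\begin{align}
[h\otimes g,h'\otimes g']&=g^**(\lambda(\bar hh')\cdot g'),\label{eq-f1}\\
[h\otimes g,k\bx g']&=g^**(\bar hk)*g'=[k\bx g',h\otimes g]^*,\label{eq-f2}\\
[k\bx g,k'\bx g']&=g^**(\ip k{k'}\cdot g').\label{eq-f3}
\end{align}
For $F\in\mathcal F_U$, the section $[F,F]$ is a $\uto$-limit of finite sums
$\sum_lg_l^**g_l$ with $g_l\in S_G$. If $\Omega\subseteq G$ is open and
closed, and $F(x,y)=0$ for $y\notin\Omega$, then the $g_l$ can be chosen to
vanish off $\Omega$.
\end{lemma}

\begin{proof}
Evaluating the inner integral gives \eqref{eq-f1} and \eqref{eq-f2}. For
\eqref{eq-f3}, substitute $y=w^{-1}$ and $x=w^{-1}t$. The left side at $z$
becomes
\[
\iint g(t^{-1})^*k(w^{-1}t)^*k'(w^{-1}t)g'(t^{-1}z)\,
d\lambda^{r(z)}(t)\,d\lambda^{r(z)}(w).
\]
The integrand is continuous and compactly supported, so we may integrate in
$w$ first. By invariance the middle two factors integrate to
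$\ip k{k'}_{s(t)}$, which gives \eqref{eq-f3}.

Suppose that $F=\sum_{i=1}^nh_i\otimes f_i$. The matrix
$(\lambda(\bar h_ih_j))$ is positive in $M_n(C_0(\go))$, so it equals $c^*c$
for some $c$ in that algebra. By \eqref{eq-f1}, $[F,F]=\sum_lg_l^**g_l$
with $g_l=\sum_ic_{li}\cdot f_i$. By Lemma~\ref{lem-box}, a general $F$ is a
$\uto$-limit of functions $F_n$ of this form, and the defining integral
shows that $[F_n,F_n]\uto[F,F]$. For the last assertion, multiply each $f_i$
by the characteristic function of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Fix a unit vector $\zeta$ with vector functional $\omega$, and fix
$g,g'\in S_G$. The formulas $\mu(c)=\omega(g^**(c\cdot g))$ and
$\mu'(c)=\omega(g'^**(c\cdot g'))$ define positive functionals on
$\tilde A$. They restrict to Radon measures on $\go$ of mass at most
$\|\pi(g)\zeta\|^2$ and $\|\pi(g')\zeta\|^2$. Define a Radon measure on $G$
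by
\begin{equation}\label{eq-nu}
\nu(\varphi)=\frac12\int\lambda^u(\varphi)\,d\mu(u)
+\frac12\int\lambda_u(\varphi)\,d\mu'(u).
\end{equation}
Taking directed suprema extends \eqref{eq-nu} to characteristic functions of
small open sets. The monotone class theorem then extends it to bounded Borel
functions on finite unions of small sets.

Let $f\in\Gamma_c(U;\B)$ and $\|f(\cdot)\|\le\varphi\in C_c(U)$. Put
$h=\varphi^{1/2}$ and $k=f/h$, with $k=0$ where $h=0$. Since
$\|k(\cdot)\|\le h$, we have $k\in\Gamma_c(U;\B)$ and
$\ip kk_u\le\lambda_u(\varphi)1$. The form $\omega([\cdot,\cdot])$ on
$\mathcal F_U$ is positive semidefinite by Proposition~\ref{prop-cts} and
Lemma~\ref{lem-form}. Applying the Cauchy--Schwarz inequality to
$h\otimes g$ and $k\bx g'$ gives
\[
|\omega(g^**f*g')|\le\mu(\lambda(\varphi))^{1/2}\mu'(\ip kk)^{1/2}
\le\nu(\varphi).
\]
By Lemma~\ref{lem-glue} and \eqref{eq-nu}, every $f\in S_G$ satisfies
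\[
|(\pi(f)\pi(g')\zeta\mid\pi(g)\zeta)|\le\int\|f\|\,d\nu
\le\tfrac12\|f\|_I\bigl(\|\pi(g)\zeta\|^2+\|\pi(g')\zeta\|^2\bigr).
\]
So $\pi(f)$ has norm at most $\|f\|_I$ on the invariant subspace
$\pi(S_G)\zeta$. Hence
\[
\|\pi(f)\zeta\|^2=(\pi(f^*)\pi(f)\zeta\mid\zeta)
\le\|f\|_I\|\pi(f)\zeta\|.\qedhere
\]
\end{proof}

Consequently $S_G$ has a largest \cs-seminorm, which we call the
\emph{universal norm}; we will see shortly that it is a norm. We denote the
completion by $\cs(G;\B)$. By Theorem~\ref{thm-bounded} this agrees with the
usual definitions, in which representations are required to be $I$-norm
bounded or inductive-limit continuous. The \cs-seminorms $\alpha$ on $S_G$
correspond bijectively to the closed ideals $I_\alpha$ of $\cs(G;\B)$, and
the Hausdorff completion for $\alpha$ is
$\cs_\alpha(G;\B)=\cs(G;\B)/I_\alpha$.

\section{The reduced and essential norms}

\subsection{Regular representations}

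Let $\X_u$ be the Hilbert $A_u$-module obtained by completing
$\Gamma_c(G_u;\B)$ for $\ip\cdot\cdot_u$. By (D), with the first factor a
point, every element of $\Gamma_c(G_u;\B)$ is a $\uto$-limit of restrictions
of elements of $S_G$. Consider
\[
(\Lambda_u(f)\xi)(y)=\int f(x)\xi(x^{-1}y)\,d\lambda^{r(y)}(x).
\]
On those restrictions this is left convolution. So it is a
$*$-representation for the form $\theta(\ip\cdot\cdot_u)$, for every state
$\theta$ of $A_u$. By Theorem~\ref{thm-bounded} it extends to a homomorphism
$\Lambda_u:\cs(G;\B)\to\mathcal L(\X_u)$. The integral formula persists on
$\Gamma_c(G_u;\B)$ by continuity. The \emph{reduced norm} is
$\|f\|_r=\sup_u\|\Lambda_u(f)\|$, so $I_r=\bigcap_u\ker\Lambda_u$. In the
setting of \cite{SW} this is the reduced norm used there.

Let $J$ be a closed ideal of $A_u$, and let $\xi\in\Gamma_c(G_u;\B)$. Since
$\lambda_u$ has full support and $x\mapsto\xi(x)^*\xi(x)$ is positive and
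norm continuous,
\begin{equation}\label{eq-faithful}
\ip\xi\xi_u\in J\quad\Longleftrightarrow\quad
\xi(x)^*\xi(x)\in J\text{ for all }x\in G_u.
\end{equation}
In particular, if $f(x)\ne0$ and $u=r(x)$, then $\Lambda_u(f)f^*$ takes the
nonzero value $\ip{f^*}{f^*}_u$ at $u$. So $\|\cdot\|_r$ is a norm on $S_G$.

\subsection{The essential algebra}

Each $\tau$ in the spectrum $\hat A$ factors through a unique fibre
$A_{u_\tau}$, and $\tau\mapsto u_\tau$ is continuous. For any section $b$ of
$\B$ over $\go$, continuous or not, we write $\tau(b)=\tau(b(u_\tau))$.
Recall that $\hat A$ is a Baire space, and that $\tau\mapsto\|\tau(d)\|$ is
lower semicontinuous for $d\in A$ \cite[3.4.13 and 3.3.2]{Dixmier}. For
$a\in\cs(G;\B)$ and $\xi\in S_G$, put
\[
b_{a,\xi}(u)=\ip{\Lambda_u(a)\xi}{\Lambda_u(a)\xi}_u.
\]

\begin{definition}
An element $a\in\cs(G;\B)$ is \emph{singular} if
$\{\tau\in\hat A:\tau(b_{a,\xi})\ne0\}$ is meagre for every $\xi\in S_G$. We
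write $I_{\ess}$ for the set of singular elements, and
$\cs_{\ess}(G;\B)=\cs(G;\B)/I_{\ess}$.
\end{definition}

Countable unions of meagre sets are meagre, so $I_{\ess}$ is a closed left
ideal. It is a right ideal because $b_{af,\xi}=b_{a,f*\xi}$ for $f\in S_G$.
It contains $I_r$.

\begin{remark}
If $G$ is Hausdorff, then $b_{a,\xi}\in A$, and so $I_{\ess}=I_r$. If $G$ is
\'etale, then $b_{a,\xi}$ is the restriction of $\xi^*a^*a\xi$ to $\go$, and
our condition says that it vanishes in the local multiplier algebra of $A$.
This is how Kwa\'sniewski and Meyer \cite{KM} define the essential algebra,
and our definition is modelled on theirs.
\end{remark}

\section{The equivalence theorem}\label{sec-main}

Throughout this section $\E$ is a Hilbert $\B$--$\CC$ bundle over a $G$--$H$
equivalence $Z$, and $D=\Gamma_0(\ho;\CC)$. We stress that $G$, $H$ and $Z$
need not be Hausdorff or second countable, and that the bundles need not be
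saturated or separable.

\begin{thm}\label{thm-main}
\leavevmode
\begin{enumerate}
\item The universal, reduced and essential seminorms of $S_L$ restrict to
the universal, reduced and essential seminorms of $S_G$ and of $S_H$.
\item The projection $\Ph$ is full in $\cs(L;\linke)$ if and only if it is
full in $\cs_r(L;\linke)$, if and only if $J_u=A_u$ for all $u\in\go$. The
symmetric statement holds for $\Pg$. So both are full exactly when $\E$ is a
weak equivalence.
\item Suppose that $\E$ is a weak equivalence. Every \cs-seminorm $\alpha$
on $S_G$ extends uniquely to a \cs-seminorm on $S_L$; let $\alpha'$ be the
restriction of this extension to $S_H$. Then $\alpha\mapsto\alpha'$ is an
order isomorphism between the sets of all \cs-seminorms on $S_G$ and on
$S_H$. It matches norms with norms, and matches the universal, reduced and
essential seminorms with their counterparts.

The algebras $\cs_\alpha(G;\B)$ and $\cs_{\alpha'}(H;\CC)$ are complementary
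full corners of the completion of $S_L$. The resulting imprimitivity
bimodule is $X/X\cdot I_{\alpha'}$, where $X=\Pg\cs(L;\linke)\Ph$.
\end{enumerate}
\end{thm}

\begin{remark}
The main theorem of \cite{SW} is the case of the universal and reduced
norms, under the hypotheses recalled in the introduction.
\end{remark}

We prepare for the proof by comparing the three seminorms in turn. The first
lemma supplies both the positivity and the fullness that we need.

\begin{lemma}\label{lem-squares}
If $g\in\Y$, then $g^**g$ is an $I$-norm limit of finite sums
$\sum_lg_l^**g_l$ with $g_l\in S_H$. If $g\in S_G$ and $J_u=A_u$ for all
$u\in\go$, then the same holds with $g_l\in\Y^*$.
\end{lemma}

\begin{proof}
Let $\mathcal P\subseteq A$ be the cone of finite sums of elements $\ip kk$,
where each $k$ lies in $\Gamma_c(U;\E^{\op})$ for some chart
$U\subseteq Z^{\op}$. For such a $k$, the function $(k\bx g)(x,y)$ vanishes
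unless $y\in H$ in the first case, and unless $y\in Z^{\op}$ in the second.
By Lemma~\ref{lem-form} for $L$, and in particular \eqref{eq-f3},
$g^**(b\cdot g)$ is a limit of sums of the required kind for every
$b\in\mathcal P$.

The cone $\mathcal P$ is directed by the order of $A$. For $b\in\mathcal P$
let $d_b=(1+b)^{-1/2}\in\tilde A$. Replacing each $k$ by $k\cdot d_b$ shows
that $1-d_b^2=d_bbd_b$ lies in $\mathcal P$. So it suffices to prove that
$d_b\cdot g\to0$ uniformly along $\mathcal P$. By linearity we may assume
for this purpose that $g$ is continuous and compactly supported on one
chart.

Fix $u\in\go$, and consider the closed subspace
$R=\{c\in A_u:\|d_b(u)c\|\to0\}$. If $b_0\in\mathcal P$ and $b\ge nb_0$,
then
\[
\|d_bb_0\|^2\le\|b_0(1+nb_0)^{-1}b_0\|\le\|b_0\|/n.
\]
So $b_0(u)\in R$. Let $e\in E_z$ with $r(z)=u$. Take a section $k$ through
$e^*$, and functions $h\ge0$ with $\kappa_u(h^2)=1$ whose supports shrink to
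$z^{-1}$. Then $\ip{hk}{hk}_u\to ee^*$. Hence $J_u\subseteq R$.

In both cases of the lemma $g(y)g(y)^*\in J_{r(y)}$ for all $y$. So the
functions
\[
y\mapsto\|d_b(r(y))g(y)\|^2=\|g(y)^*(1+b(r(y)))^{-1}g(y)\|
\]
tend to zero pointwise. They are upper semicontinuous on $\supp g$, and they
decrease as $b$ increases. By Dini's theorem the convergence is uniform.
\end{proof}

\begin{prop}\label{prop-full}
The universal norm of $S_L$ restricts to those of $S_G$ and $S_H$.
\end{prop}

\begin{proof}
By symmetry we need only treat $f\in S_H$. Write $\|f\|_L$ and $\|f\|_H$ for
the two norms. Maximality gives $\|f\|_L\le\|f\|_H$. Let $\theta$ be a state
of $\cs(H;\CC)$. By Lemma~\ref{lem-squares}, the form
$\theta(\psi^**\varphi)$ on $S_L\Ph=\Y\oplus S_H$ is positive semidefinite.
Left convolution is a $*$-representation of $S_L$ for this form. It is
bounded by Theorem~\ref{thm-bounded}, and hence contractive for
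$\|\cdot\|_L$. Applying $f$ to the vector $f^*$ gives
$\theta((f*f^*)^2)\le\|f\|_L^2\,\theta(f*f^*)$. Taking the supremum over
$\theta$, we get $\|f\|_H^4\le\|f\|_L^2\|f\|_H^2$.
\end{proof}

From now on we identify $\cs(G;\B)$ with $\Pg\cs(L;\linke)\Pg$. For
$w\in\lo$, the space of the regular representation $\Lambda^L_w$ splits into
two summands, according as the range of an arrow lies in $\go$ or in $\ho$.
An element $a\in\cs(G;\B)$ acts as zero on the second summand. For
$w=u\in\go$ the first summand is $\X_u$, where $a$ acts by $\Lambda_u(a)$.
For $w=v\in\ho$ it is the completion $\Y_v$ of $\Gamma_c(Z_v;\E)$, whose
inner product takes values in $J_v$.

Let $e\in E_z$, with $u=r(z)$ and $v=s(z)$. For
$\varphi\in\Gamma_c(Z_v;\E)$ and $x\in G_u$, put
$(\Theta_e\varphi)(x)=\varphi(xz)e^*$. The map $x\mapsto xz$ carries
$\lambda_u$ to $\kappa_v|_Z$, so
$\ip{\Theta_e\varphi}{\Theta_e\varphi}_u=e\ip\varphi\varphi_ve^*$. Thus
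$\Theta_e$ extends to a bounded map $\Y_v\to\X_u$, and it commutes with left
convolution by $S_G$. Therefore
\begin{equation}\label{eq-theta}
e\,b_{a,\varphi}(v)\,e^*
=\ip{\Lambda_u(a)\Theta_e\varphi}{\Lambda_u(a)\Theta_e\varphi}_u
\qquad\text{for }a\in\cs(G;\B),\ \varphi\in\Y.
\end{equation}

No single fibre $E_z$ need detect $b_{a,\varphi}(v)$, but together they do.
If $0\le b\in J_v$ and $\tau$ is a representation of $D_v$, then
\begin{equation}\label{eq-detect}
\tau(b)\ne0\ \Longrightarrow\
\tau(e^*e\,b\,e^*e)\ne0\text{ for some }z\in Z_v\text{ and }e\in E_z.
\end{equation}
Indeed, otherwise $\tau(J_vb^{1/2})=0$, and so $\tau(b^{3/2})=0$.

\begin{prop}\label{prop-red}
An element $a\in\cs(G;\B)$ lies in the ideal $I_r$ for $G$ if and only if it
lies in the ideal $I_r$ for $L$. The same holds for $I_{\ess}$.
\end{prop}

\begin{proof}
For $\xi\in S_L$, the section $b_{a,\xi}$ equals $b_{a,\xi|_G}$ on $\go$ and
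$b_{a,\xi|_Z}$ on $\ho$. The spectrum of $A\oplus D$ is
$\hat A\sqcup\hat D$. This gives both ``if'' statements, and for the
converses we need only study $b=b_{a,\varphi}$ on $\ho$, for $\varphi\in\Y$.
If $\Lambda_u(a)=0$ for all $u\in\go$, then $b=0$ by \eqref{eq-theta} and
\eqref{eq-detect}. This settles the reduced case.

Now let $a$ be singular for $G$. Suppose, for a contradiction, that
$\{\tau\in\hat D:\tau(b)\ne0\}$ is not meagre.

\emph{Step 1. If $V\subseteq Z$ is a chart and $e\in\Gamma_c(V;\E)$, then
there is a comeagre set $R\subseteq\hat A$ such that
$\tau\bigl(e(z)b(s(z))e(z)^*\bigr)=0$ whenever $\tau\in R$, $z\in V$ and
$r(z)=u_\tau$.}

We have $(\Theta_{e(z)}\varphi)(x)=(e\bx\varphi^*)(z,x^{-1})^*$. So
Lemma~\ref{lem-box} provides countably many $\xi_l\in S_G$ such that, for
every $z\in V$, the vector $\Theta_{e(z)}\varphi$ lies in the closed span of
their images in $\X_{r(z)}$. Let $R$ be the set of $\tau$ with
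$\tau(b_{a,\xi_l})=0$ for all $l$, and apply \eqref{eq-theta}.

\emph{Step 2. There is $\tau_0\in\hat D$ with $\tau_0(b)\ne0$ and the
following property: for each $\epsilon>0$ there are an open
$\Omega\ni\tau_0$ and $d\in D$ such that $\|\tau(b-d)\|\le\epsilon$ for all
$\tau\in\Omega$.}

Choose $f_n\in S_G$ converging to $a$. Then $b$ is the uniform limit of the
restrictions $b_n$ of $(f_n*\varphi)^**(f_n*\varphi)\in S_H$ to $\ho$. Each
$b_n$ is a finite sum of sections which are continuous on some open
$O\subseteq\ho$ and vanish off $O$. Countably many sets $O$ occur, and the
open sets $\hat O=\{\tau:u_\tau\in O\}$ have nowhere dense boundaries.
Choose $\tau_0$ outside all these boundaries with $\tau_0(b)\ne0$. If
$\tau_0\in\hat O$, then multiplying the corresponding summand by a cut-off
function gives an element of $D$ which agrees with it at all $\tau$ near
$\tau_0$. Otherwise the summand vanishes at all $\tau$ near $\tau_0$. So
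each $b_n$ agrees near $\tau_0$ with an element of $D$, and Step~2 follows.

\emph{Step 3.} Let $v_0=u_{\tau_0}$. By \eqref{eq-detect} there are
$z_0\in Z_{v_0}$ and $e_0\in E_{z_0}$ with $\|e_0\|<1$ such that
$m=e_0^*e_0$ satisfies $5\epsilon:=\|\tau_0(m\,b(v_0)\,m)\|>0$. Take
$\Omega$ and $d$ for this $\epsilon$. Under $\tau_0$, an approximate unit of
the ideal of $D$ with spectrum $\Omega$ converges strongly to $1$. So that
ideal contains a positive contraction $c$ with
$\|\tau_0(m\,(cbc)(v_0)\,m)\|>4\epsilon$. Since $\tau(c)=0$ for
$\tau\notin\Omega$, we also have $\|(c(b-d)c)(v)\|\le\epsilon$ for every
$v\in\ho$.

Choose a chart $V\ni z_0$ and $e'\in\Gamma_c(V;\E)$ with $e'(z_0)=e_0$. Put
\[
e(z)=e'(z)c(s(z))\quad\text{and}\quad t(z)=e(z)b(s(z))e(z)^*.
\]
Then $\|t(z_0)\|\ge\|e_0^*t(z_0)e_0\|>4\epsilon$. Choose $d_0\in A$ with
$d_0(r(z_0))=e(z_0)d(v_0)e(z_0)^*$. By upper semicontinuity, $z_0$ has an
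open neighbourhood $N\subseteq V$ on which $\|e'(z)\|<1$ and
$\|e(z)d(s(z))e(z)^*-d_0(r(z))\|<\epsilon$. Hence
\begin{equation}\label{eq-close}
\|t(z)-d_0(r(z))\|<2\epsilon\qquad\text{for }z\in N.
\end{equation}
In particular $\|d_0(r(z_0))\|>2\epsilon$. Since $r(N)$ is open, the set
\[
\{\tau\in\hat A:u_\tau\in r(N),\ \|\tau(d_0)\|>2\epsilon\}
\]
is open and nonempty. So it contains a point $\tau$ of the comeagre set $R$
which Step~1 attaches to $e$. For $z\in N$ with $r(z)=u_\tau$ we have
$\tau(t(z))=0$, and this contradicts \eqref{eq-close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (a) is the content of Propositions \ref{prop-full} and~\ref{prop-red}.

For (b), suppose first that $J_u=A_u$ for all $u\in\go$. The closed ideal of
$\cs(L;\linke)$ generated by $\Ph$ contains $S_H$, $\Y$ and $\Y^*$. By
Lemma~\ref{lem-squares} it contains $g^**g$, and hence $g$, for each
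$g\in S_G$. So $\Ph$ is full, and it remains full in every quotient.

Suppose instead that $J_u\ne A_u$ for some $u\in\go$. Let $I$ consist of
those $a\in\cs_r(L;\linke)$ such that
$\ip{\Lambda^L_u(a)\xi}{\Lambda^L_u(a)\xi}_u\in J_u$ for all $\xi$. This is
a closed ideal. It contains $\Ph S_L$, because the restriction to $L_u$ of
an element of $\Ph S_L$ takes values in $\E^{\op}$ or is zero at each point.
Choose $f\in S_G$ with $f(u)\notin J_u$. Two applications of
\eqref{eq-faithful} give $(f^**f)(u)=\ip ff_u\notin J_u$, and then
$\ip{f^**f}{f^**f}_u\notin J_u$. So $f^*\notin I$, and $\Ph$ is not full in
$\cs_r(L;\linke)$.

For (c), recall that if $p$ is a full multiplier projection of a \cs-algebra
$Q$, then $I\mapsto pIp=I\cap pQp$ is an order isomorphism from the closed
ideals of $Q$ onto those of $pQp$; this is a case of the Rieffel
correspondence \cite[Theorem~3.22]{RW}. By Theorem~\ref{thm-bounded}, all
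\cs-seminorms on $S_G$, $S_H$ and $S_L$ come from ideals of the universal
completions. So (a) and (b) show that restriction from $S_L$ to $S_G$, and
restriction from $S_L$ to $S_H$, are order isomorphisms on \cs-seminorms.
By (a) they respect the three named seminorms.

Let $I$ be the ideal of $\cs(L;\linke)$ belonging to the extension of
$\alpha$. The projections $\Pg$ and $\Ph$ are full in the quotient by $I$,
and their corners are $\cs_\alpha(G;\B)$ and $\cs_{\alpha'}(H;\CC)$. The
off-diagonal corner is $X/\Pg I\Ph$. Here $\Pg I\Ph=X\cdot I_{\alpha'}$,
since $x\in X$ lies in $I$ exactly when $x^*x\in I_{\alpha'}$.

Finally, suppose that $\alpha$ is a norm and that $f\in S_L\cap I$. For
$f_1,f_2\in S_L$, the element $\Pg(f_1*f*f_2)\Pg$ of $S_G$ lies in
$I_\alpha$, so it is zero. Since $\Pg$ is full, $f$ is zero in
$\cs(L;\linke)$, and hence in $S_L$. So $\alpha'$ is a norm. The converse
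follows by symmetry.
\end{proof}

\section{Crossed products and transversals}

Theorem~\ref{thm-bounded} shows that the boundedness condition in the
definition of a crossed product is redundant.

\begin{cor}
Let a locally compact group $K$ act continuously on a \cs-algebra $A$. Every
$*$-homomorphism $\pi$ from $C_c(K,A)$ into a \cs-algebra satisfies
$\|\pi(f)\|\le\|f\|_1$, and extends to $A\rtimes K$.
\end{cor}

\begin{proof}
If $\Delta$ is the modular function, then $f\mapsto\Delta^{1/2}f$ is a
$*$-isomorphism of $C_c(K,A)$ onto the algebra $S_K$ of the semidirect
product bundle. So $\pi$ is continuous in the inductive-limit topology by
Theorem~\ref{thm-bounded}. Such homomorphisms are contractive for the norm
of $A\rtimes K$ \cite[Corollary~2.46]{Wil}, which is at most $\|\cdot\|_1$.
\end{proof}

Now let $\B$ be a Fell bundle over $G$. Let $T\subseteq\go$ be a locally
closed set such that $r:s^{-1}(T)\to\go$ is an open surjection, and suppose
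that $H=r^{-1}(T)\cap s^{-1}(T)$ has a Haar system. For example, $T$ could
be an open set meeting every orbit, or a complete transversal for the
holonomy groupoid of a foliation.

\begin{cor}
Suppose that $A_u=\clsp\{bb^*:b\in B_x,\ r(x)=u,\ s(x)\in T\}$ for every
$u\in\go$, as is the case when $\B$ is saturated. Then the full, reduced and
essential algebras of $\B$ are Morita equivalent to those of $\B|_H$.
Moreover, each of the following holds for $\B$ if and only if it holds for
$\B|_H$:
\begin{enumerate}
\item the universal and reduced norms coincide;
\item the reduced and essential seminorms coincide;
\item the essential seminorm is a norm;
\item the convolution algebra has only one \cs-norm.
\end{enumerate}
\end{cor}

\begin{proof}
The space $Z=s^{-1}(T)$ is a $G$--$H$ equivalence, and the operations of
$\B$ make $\B|_Z$ a Hilbert $\B$--$\B|_H$ bundle. We have $J_v=D_v$ for
$v\in\ho$ because $T\subseteq Z$, and $J_u=A_u$ by hypothesis. Now apply
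Theorem~\ref{thm-main}(c).
\end{proof}

In particular, the holonomy groupoid of a foliation, Hausdorff or not, has
an essential \cs-algebra which is defined without choosing a transversal. It
is Morita equivalent to the essential algebra of the \'etale groupoid
attached to any complete transversal.

\end{document}
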